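\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf\boldmath #1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\title{Tight Work Bounds for In-Place Parallel Shuffling and Sorting\\ using Exclusive-Write Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that avoiding atomic operations has an asymptotic cost in work for in-place parallel algorithms. Every race-free algorithm that randomly permutes $n$ indivisible items in place, with span $D\ge\log n$, performs $\Omega(n\log n/\log D)$ expected work. The bound allows concurrent reads, unlimited computation, constant statistical error, and a small constant times $n/D$ words of shared auxiliary memory. We give a matching exclusive-read exclusive-write (EREW) algorithm for every $D$ between $\log^7 n$ and $n$. At polylogarithmic span the optimal work is therefore $\Theta(n\log n/\log\log n)$, whereas one test-and-set bit per item reduces it to $O(n)$.

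The same tight bound holds for integer sorting, among algorithms that stay race-free when polylogarithmically many key reads return wrong values. The upper bound comes from a linear-work multiway partition, which also gives an in-place EREW sample sort with polylogarithmic span. These results address the three open questions of Kuszmaul and Westover.
\end{abstract}

\section{Introduction}

A \defn{shuffle} rearranges an array into a uniformly random order. In serial, the Fisher--Yates algorithm does this in linear time with $O(1)$ extra words \cite{Dur64}. Integers from a polynomial range can be sorted within the same bounds \cite{FMP07}. Both results hold even if the items are \defn{indivisible}, meaning that they can be examined and swapped but not rewritten.

The cost of a parallel algorithm is described by its \defn{work}, which is its total number of steps, and its \defn{span}, which is the length of its longest chain of dependent steps. The algorithm is \defn{race-free} if no location is written by one thread while a parallel thread accesses it. It is \defn{EREW} if parallel threads do not even read a common location. Race-free algorithms need no locks or atomic instructions, and their output does not depend on the scheduler.

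Kuszmaul and Westover \cite{KW20} showed that an array can be partitioned around a pivot by an in-place EREW algorithm with linear work and polylogarithmic span. They asked for space-efficient algorithms with polylogarithmic span for shuffling and for integer sorting. They also asked for an in-place sample sort that avoids the atomic instructions of \cite{AWFS17}.

Shuffling has since received the most attention. Gu, Obeya, and Shun \cite{GOS21} adapt a parallel Fisher--Yates algorithm \cite{SGBFG15} to obtain linear work and span $O(n^\epsilon\log^2 n)$ with $O(n^{1-\epsilon})$ extra words. Penschuck \cite{Pen23} uses only swaps and polylogarithmic memory, with work $O(n\log_k n)$ for a small parameter $k$ and span roughly $\sqrt n$. Hutton and Melrod \cite{HM25} achieve linear work and polylogarithmic span in place, as do Goodrich and Sridhar \cite{GS26} in a synchronous model. The last two algorithms overwrite items to make room for reservations, and they use atomic or priority writes. To the best of our knowledge, no lower bound showed that any of these concessions is necessary.

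\paragraph{Results}
We determine the optimal work of race-free in-place shuffling of indivisible items. For every span $D$ with $\log^7 n\le D\le n$, it is
\[
\Theta\left(\frac{n\log n}{\log D}\right).
\]
In particular, linear work requires span $n^{\Omega(1)}$.

The lower bound (Theorem \ref{thm:shufflelb}) lets the algorithm read all of memory for free, choose its swaps adaptively, and store information in the order of the items, as in \cite{KW20}. It also allows a flag bit for each item and $\gamma n/D$ words of shared memory, for a constant $\gamma>0$. The algorithm may even race, or depart from the uniform distribution, with constant probability. The upper bound (Theorem \ref{thm:shuffleub}) is EREW, exactly uniform, and uses $O(\log n)$ words of stack. If the flags support test-and-set, then linear work and polylogarithmic span become possible (Theorem \ref{thm:tas}). A single atomic instruction is thus worth a factor of $\Theta(\log n/\log\log n)$ in work.

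For sorting, our lower bound needs one more hypothesis. We call an algorithm \defn{safe} if wrong answers from the key function cannot make it race. A library routine that accepts a user's key function must have this property in a language such as Rust, where safe code may not cause data races (see \cite{APZWJ24}). We prove that safe in-place integer sorting with polylogarithmic span has work $\Theta(n\log n/\log\log n)$ (Theorems \ref{thm:sortlb} and \ref{thm:sortub}). The proof uses safety against only polylogarithmically many wrong answers. We do not prove a lower bound for sorting without this hypothesis.

Finally, we give an in-place EREW sample sort with polylogarithmic span and expected work $O(n\log n)$. It incurs an asymptotically optimal number of cache misses for the polylogarithmic caches considered in \cite{KW20}. It makes $O(n\log n/\log\log n)$ swaps, which is optimal for safe algorithms with these resources, although $O(n)$ moves suffice in serial \cite{FG05}.

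\paragraph{Related Techniques}
Like the permutation bound of Aggarwal and Vitter \cite{AV88}, our lower bound counts the arrangements that a cheap algorithm can reach. A direct count gives only $\Omega(n)$, since a swap can choose among $n^2$ pairs of positions. To do better, we start from the observation that independent choices that never collide have disjoint supports. Huang \cite{Hua26} uses this observation for round-based protocols that sample permutations. Here we must also handle nested loops, communication through memory, and collisions that are merely unlikely. Other lower bounds for sampling permutations concern the number of cell probes per output \cite{Vio20,AGMRS25}. Goodrich, Jacob, and Sitchinava \cite{GJS21} prove a lower bound on the span, rather than the work, of butterfly networks without atomics.

Our algorithms use the random splitting of Rao and Sandelius \cite{Rao61,San62}, the strided groups of Francis and Pannan \cite{FP92}, and the random offsets of \cite{KW20}. As in \cite{Pen23}, concentration of the bucket sizes leaves few items to be repaired.

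\paragraph{Outline}
Section \ref{sec:prelim} defines the model. Section \ref{sec:lb} proves the lower bounds. Section \ref{sec:shuffle} gives the optimal shuffle. Section \ref{sec:partition} gives the multiway partition and its applications, and Section \ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, logarithms are binary and $n$ is sufficiently large.

\paragraph{Workflow Model}
We use the parallel-for-loop model of \cite{KW20}. A thread executes a sequence of steps. A step may launch a loop, which creates child threads that differ only in their loop index. The parent takes its next step once all of its children have finished. These rules define a partial order on steps, and two steps are \defn{parallel} if neither precedes the other.

The \defn{time} of a step is the number of steps in the longest chain ending at it. The work of an execution is its number of steps, and the span is the largest time. The \defn{start time} of a thread is the time of its first step. Its \defn{subtree} consists of the thread and all of its descendants.

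\begin{fact}\label{fact:parallel}
If two distinct threads have the same start time, then every step in the subtree of one is parallel to every step in the subtree of the other.
\end{fact}

Indeed, otherwise one thread is an ancestor of the other, or they descend from different loops of their lowest common ancestor. In either case one of them starts strictly earlier.

\paragraph{Memory Model}
Words have $\Theta(\log n)$ bits. The input is an array of $n$ items. Each thread has local memory that its descendants may access. The \defn{stack} of a thread consists of its own local memory and that of its ancestors, including their control state. We write $S\ge\log n$ for an upper bound on the number of bits in a stack. An algorithm is \defn{in-place} if $S\le\polylog n$ and it uses no other auxiliary memory.

A stack may include \defn{slots}, initially empty, for holding items. Items move only by \defn{swaps}. A swap exchanges the contents of two locations, each an array position or a slot, and counts as a write to both. A \defn{race} is a pair of parallel steps that access the same location, at least one of which writes it. A \defn{conflict} is a race in which both steps write.

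Our algorithms use the usual word operations, including counting the ones in a word, and can draw a uniform integer from a word-sized range in one step. We count cache misses in the serial execution, with lines of $b$ items and optimal replacement.

\paragraph{The Model for Lower Bounds}
For lower bounds we grant the algorithm more power. It has $n$ one-bit \defn{flags} and a shared \defn{heap} of $\sigma$ words, all initially zero. The array positions and the flags are called \defn{cells}, so there are $2n$ cells.

A step sees its stack, the whole heap, and all of the cells. It sees each item through its identity, that is, its initial position. On the basis of all this it may request an \defn{answer}, which is either a fresh random value or the result of a \defn{lookup}. A lookup asks for the key of an item or compares two keys. After an arbitrary computation, the step may rewrite its stack, apart from the slots, and take at most one action: swap, write a flag, write a heap word, launch a loop, or finish. For shuffling we fix the contents of the items in advance, so no lookups are needed.

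A step sees the effects of the writes that precede it and of no others. If several children of a loop write the same location, the child of lowest index prevails when the loop ends. An execution without races behaves in this way under every scheduler, so the convention loses no generality when races are counted as failures.

The \defn{view} of a thread is everything that its first step sees. The behavior of a thread's subtree is determined by the view and by the answers received within the subtree.

Finally, a random execution is \defn{near-uniform} if, for every set $\mathcal P$ of permutations,
\[
\Pr[\text{there is no conflict, and the final arrangement lies in }\mathcal P]\ \ge\ \frac{|\mathcal P|}{n!}-\frac12 .
\]
This covers every shuffle within total variation distance $1/2$ of uniform, where an execution with a race is regarded as producing no output.

\section{A Work Lower Bound for Race-Free Algorithms}\label{sec:lb}

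Consider an algorithm with expected work at most $W\ge n$ and expected span at most $D$. Throughout this section, let
\[
Q=\frac{SDW}{n}\qquad\text{and}\qquad K=\lceil Q^2\rceil .
\]
Both are polylogarithmic for an in-place algorithm with polylogarithmic span and work $n\polylog n$.

\paragraph{Proof Outline}
We describe an execution using $O(\log K)$ bits for each write to a cell. Since a typical permutation takes about $n\log n$ bits to describe, there must be $\Omega(n\log n/\log K)$ writes.

Few threads have more than $K$ steps in their subtrees, so we can record everything that those threads do. The rest of the execution consists of small pieces. It is cheap to record which cells are written at each time, because there are only $O(D)$ times. It is also cheap to record how a piece rearranges its own cells. The expensive information is which piece writes each cell.

The absence of conflicts supplies this information. If two parallel pieces both had a good chance of writing a cell, they would risk a conflict. A decoder can therefore attribute each write to the piece most likely to have made it, and will rarely need to be corrected.

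\paragraph{Encoding an Execution}
Call an execution \defn{bounded} if it has no conflict, work at most $10W$, and span at most $10D$. A thread is \defn{large} if it is the root or its subtree has more than $K$ steps. A \defn{piece} is the subtree of a thread that is not large but whose parent is. The piece inherits that thread's start time and view. Every step belongs to a large thread or to exactly one piece.

A \defn{claim rule} is any function, fixed in advance, that assigns a real number to each view and cell. We write $p(v,c)$ for its value on the view of $v$ and the cell $c$. A \defn{visit} is a pair $(v,c)$ such that piece $v$ writes cell $c$. The visit is a \defn{trespass} if some other piece $u$ with the same start time has $p(u,c)\ge p(v,c)$.

\begin{lemma}\label{lem:encoding}
Suppose $Q\le n^{1/20}$, and fix a claim rule. The bounded executions with at most $M$ writes to cells and at most $Z$ trespasses, taken over all possible answers, produce at most
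\[
2^{\,O(n+M\log K+(\sigma D+Z)\log n)}
\]
different final arrangements.
\end{lemma}

\begin{proof}
We describe such an execution by a string with four parts.

\emph{Part 1: the large threads.} A step lies in the subtrees of at most $10D$ threads. Hence there are at most $1+100WD/K$ large threads, each with at most $10D$ steps of its own. For each of these steps we record its time, its place in the tree of large threads, the stack after the step, and its action. The action is specified by the range of the loop launched, or by the locations written and their new contents. This takes $O(S)$ bits per step. Since $K\ge QD$, the total is
\[
O(SD+SD^2W/K)=O(n).
\]
Part 1 determines which pieces exist, their start times, and the precedence order among pieces and steps of large threads. A piece can now be named in $O(\log n)$ bits, by its loop and its index.

\emph{Part 2: the heap.} For each piece and each heap word that it writes, we record the name of the piece, the address, and the last value written. As there is no conflict, the writes to any one word form a chain, so there are at most $10D$ of them. This part has $O(\sigma D\log n)$ bits.

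\emph{Part 3: the visited cells.} For each visit $(v,c)$, form the pair $(t,c)$, where $t$ is the start time of $v$. By Fact \ref{fact:parallel} and the absence of conflicts, different visits give different pairs. We record the set of these pairs. It has at most $M$ elements, from a universe of size $N\le 20nD$. The number of such sets is
\[
\sum_{i\le M}\binom Ni\le D^M\sum_i\binom Ni D^{-i}=D^M(1+1/D)^N\le D^Me^{20n},
\]
so $O(n+M\log K)$ bits suffice.

\emph{Part 4: the contents.} We go through the pairs of Part 3 in sorted order. For the corresponding visit $(v,c)$ we record whether it is a trespass and, if so, the name of $v$. We then record what $v$ leaves in $c$. For a flag, this is one bit. An array position is left either empty or holding an item. Since a swap writes both of its locations, that item was, when $v$ started, in one of the at most $2K$ array positions that $v$ writes, or in one of the at most $S$ slots of its stack. We record the rank of that location among these candidates. This part has $O(M\log K+Z\log n)$ bits.

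It remains to decode. The effects of the steps of large threads are given by Part 1. We recover the effects of the pieces on the cells and the heap in order of start time. Suppose this has been done for all start times below $t$, and consider a piece with start time $t$. Its initial stack is given by Part 1 and its index. Every piece that precedes it has already been decoded, and the preceding writes to each location are totally ordered. Thus we know its view.

We can therefore evaluate $p(u,c)$ for every piece $u$ with start time $t$. For each recorded pair $(t,c)$, the visiting piece is either named in Part 4 or is the unique maximizer of $p(\cdot,c)$ among these pieces. This gives the set of cells written by each piece. Part 4 then gives the new contents of those cells, and Part 2 gives the changes to the heap. After the last start time, we know the final arrangement.
\end{proof}

The next proposition reduces both lower bounds to finding a good claim rule.

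\begin{proposition}\label{prop:reduction}
There is a constant $\gamma>0$ for which the following holds. Suppose that $\sigma\le\gamma n/D$ and that the execution is near-uniform. If $Q\le n^{1/20}$, suppose also that, for some claim rule,
\begin{equation}\label{eq:few}
\Pr[\text{the execution is bounded and has more than $n^{0.7}$ trespasses}]=o(1).
\end{equation}
Then the expected number of writes to cells is $\Omega(n\log n/\log Q)$.
\end{proposition}

\begin{proof}
If $Q>n^{1/20}$, it suffices to prove a bound of $\Omega(n)$. All but $o(n!)$ permutations move more than $n/2$ items. By near-uniformity, more than $n/2$ cells are written with probability at least $1/2-o(1)$.

Otherwise, apply Lemma \ref{lem:encoding} with $Z=n^{0.7}$ and $M=\beta n\log n/\log K$. For small enough constants $\beta$ and $\gamma$, it gives a set of at most $2^{(n\log n)/2}=o(n!)$ arrangements. With probability at least $1/2-o(1)$, the execution has no conflict and ends outside this set. By Markov's inequality, the work exceeds $10W$ or the span exceeds $10D$ with probability at most $1/5$. Together with \eqref{eq:few}, this shows that there are more than $M$ writes to cells with probability at least $3/10-o(1)$.
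\end{proof}

\paragraph{The Lower Bound for Shuffling}
We use the following lemma to bound the number of trespasses.

\begin{lemma}\label{lem:trespass}
Let $X_1,\dots,X_R$ be independent random subsets of a set of $N$ cells, each of size at most $L$. Let $p_{v,c}=\Pr[c\in X_v]$, and let $G$ be the event that the sets are pairwise disjoint. Let $Z$ count the pairs $(v,c)$ such that $c\in X_v$ and $p_{u,c}\ge p_{v,c}$ for some $u\ne v$. Then $\E[\mathbf 1_G\, Z]\le4\sqrt{LN}$.
\end{lemma}

\begin{proof}
Let $G_u$ be the event that $X_1,\dots,X_u$ are pairwise disjoint, and let $Y_u=X_1\cup\dots\cup X_{u-1}$. Given $X_1,\dots,X_{u-1}$, the expected size of $X_u\cap Y_u$ is $a_u=\sum_{c\in Y_u}p_{u,c}$. The intersection has size at most $L$, so it is nonempty with probability at least $a_u/L$. Therefore
\[
\Pr[G_{u-1}\setminus G_u]\ge\E[\mathbf 1_{G_{u-1}}a_u]/L\ge\E[\mathbf 1_G\, a_u]/L .
\]
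The events on the left are disjoint for different $u$, so $\E[\mathbf 1_G\sum_u a_u]\le L$. On $G$ we have $a_u=\sum_{v<u}\sum_{c\in X_v}p_{u,c}$. Adding the same inequality for the reverse ordering of the sets gives
\begin{equation}\label{eq:risk}
\E\Big[\mathbf 1_G\sum_v\sum_{c\in X_v}\sum_{u\ne v}p_{u,c}\Big]\le 2L .
\end{equation}

Let $q_c=\sum_u p_{u,c}$ and $\theta=2\sqrt{L/N}$. The cells with $q_c<\theta$ contribute at most $\theta N$ to $\E[Z]$. Any pair $(v,c)$ counted by $Z$ satisfies $\sum_{u\ne v}p_{u,c}\ge q_c/2$. So by \eqref{eq:risk}, the cells with $q_c\ge\theta$ contribute at most $4L/\theta$ to $\E[\mathbf 1_G\, Z]$. The two contributions sum to $4\sqrt{LN}$.
\end{proof}

\begin{theorem}\label{thm:shufflelb}
Consider a near-uniform shuffling algorithm with stacks of at most $S$ bits, expected span at most $D$, and a heap of at most $\gamma n/D$ words. Its expected work is
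\[
\Omega\left(\frac{n\log n}{\log(SD)}\right).
\]
\end{theorem}

\begin{proof}
We may assume that the expected work is at most $W=n\log n$. Then $Q\le S^2D$. Each step writes at most two cells, so by Proposition \ref{prop:reduction} it suffices to prove \eqref{eq:few} when $Q\le n^{1/20}$.

Define $p(v,c)$ to be the probability that a thread started with the view of $v$ has a subtree of at most $K$ steps that writes $c$. Fix a time $t$, and condition on all answers received before time $t$. This determines the threads with start time $t$ and their views. For each such thread $v$, whether or not it turns out to be a piece, let $X_v$ be the set of cells written in its subtree if that subtree has at most $K$ steps, and let $X_v=\emptyset$ otherwise.

The subtrees use separate, fresh random values, so the sets $X_v$ are conditionally independent. They have size at most $2K$, and $\Pr[c\in X_v]=p(v,c)$. In a bounded execution they are pairwise disjoint by Fact \ref{fact:parallel}, and every trespass by a piece with start time $t$ is counted in Lemma \ref{lem:trespass}. Removing the conditioning and summing over $t\le10D$ gives
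\[
\E[\mathbf 1_{\text{bounded}}\cdot\#\text{trespasses}]\le10D\cdot4\sqrt{2K\cdot2n}=O(n^{0.6}),
\]
since $D\le Q\le n^{1/20}$. Markov's inequality now gives \eqref{eq:few}.
\end{proof}

\paragraph{The Lower Bound for Sorting}
A sorting algorithm is \defn{$f$-safe} if, for every input and every outcome of its random choices, no partial execution in which at most $f$ lookups are answered wrongly contains a conflict. Such executions need not terminate or produce a sorted array.

\begin{theorem}\label{thm:sortlb}
Consider a $K$-safe algorithm with a heap of at most $\gamma n/D$ words. Suppose that, when the keys are a uniformly random permutation of $1,\dots,n$, it has expected work at most $W$ and expected span at most $D$, and sorts with probability at least $1/2$. Then it makes $\Omega(n\log n/\log Q)$ writes to cells in expectation.
\end{theorem}

\begin{proof}
The sorted arrangement is a uniformly random permutation, so the execution is near-uniform. Let $p(v,c)=1$ if some choice of answers, right or wrong, gives a thread with the view of $v$ a subtree of at most $K$ steps that writes $c$. Let $p(v,c)=0$ otherwise. This rule does not depend on the keys.

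We claim that an execution with correct answers has no trespasses. Suppose $(v,c)$ is one. Then $p(v,c)=1$, so $p(u,c)=1$ for another piece $u$ with the same start time. Keep the piece $v$ and all steps that precede $u$ or $v$, and rerun $u$ with answers that make it write $c$ within $K$ steps. By Fact \ref{fact:parallel}, none of the kept steps is affected. The result is a partial execution with at most $K$ wrong answers in which two parallel steps write $c$, contradicting safety. Proposition \ref{prop:reduction} completes the proof.
\end{proof}

Thus a safe in-place sorting algorithm with polylogarithmic span and work $n\polylog n$ makes $\Omega(n\log n/\log\log n)$ swaps, whether it treats its keys as integers or only compares them.

\section{An In-Place Shuffle with Work $O(n\log n/\log D)$}\label{sec:shuffle}

In this section we match Theorem \ref{thm:shufflelb}.

\paragraph{Algorithm Outline}
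The Rao--Sandelius shuffle gives each item a random label in $\{1,2\}$, partitions by label, and recurses on both parts. Done directly, each of its $\Theta(\log n)$ levels moves a constant fraction of the items.

We view the array as a matrix stored by rows, and first shuffle each column in serial. In a shuffled column there is no need to label the items individually. We draw the number of ones and assign them to the top of the column. The array is then already partitioned, except in a thin band of rows. After repairing that band, we can cheaply make the columns of both parts shuffled again. One pass over the array therefore serves for $\Omega(\log D)$ levels of recursion.

\paragraph{Merging Strided Columns}
We describe the repair in the generality needed for Section \ref{sec:partition}. Let $I$ be an interval of the array whose items have labels in $\{1,\dots,k\}$. Cut $I$ into \defn{lines} of $b$ positions, numbered from $0$, of which the last may be short. Let $g$ be a power of two. For $0\le d\le\log g$ and $0\le r<2^d$, let $U(d,r)$ consist of the lines whose numbers are congruent to $r$ modulo $2^d$.

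These sets form a binary tree with root $I$. The children of $U=U(d,r)$ are $U'=U(d+1,r)$ and $U''=U(d+1,r+2^d)$, and their lines alternate within $U$. The $g$ leaves are the \defn{columns}. A set is \defn{sorted} if its labels are nondecreasing in array order. Its \defn{profile} $P_U(\ell)$ is the number of its items with label at most $\ell$.

\begin{lemma}\label{lem:merge}
Suppose we have a serial routine that sorts a column and returns its profile. Then an EREW algorithm sorts $I$ by calling the routine once on each column, in parallel, and making at most
\[
\sum_{\ell=1}^k\big(|P_{U'}(\ell)-P_{U''}(\ell)|+b\big)
\]
swaps at each internal node $U$. Apart from the column routine and these swaps, its work is $O(gk^3)$. It adds $O(k^3\log(2g))$ to the span and $O(k\log(2g))$ words to the stack, and it never examines an item.
\end{lemma}

\begin{proof}
To sort $U$, we sort $U'$ and $U''$ recursively in parallel, giving each call its own copy of the parameters. The calls return their profiles, whose sum is $P_U$. Each position now has a \emph{current} label, which is determined by the profile of its child, and a \emph{target} label, which is determined by $P_U$. Call the position \defn{bad} if the two differ.

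Let $T'(\ell)$ and $T''(\ell)$ count the positions of $U'$ and $U''$ among the first $P_U(\ell)$ positions of $U$. The $x$-th position of $U'$ is bad only if, for some $\ell$, exactly one of $x\le P_{U'}(\ell)$ and $x\le T'(\ell)$ holds. The same is true for $U''$. We have $T'+T''=P_{U'}+P_{U''}$, and $|T'-T''|\le b$ because the lines alternate. Hence
\[
|P_{U'}(\ell)-T'(\ell)|+|P_{U''}(\ell)-T''(\ell)|\le|P_{U'}(\ell)-P_{U''}(\ell)|+b .
\]
So the sum in the lemma bounds the number of bad positions.

Within each child, both the current and the target labels are nondecreasing. The bad positions therefore form at most $4k$ \emph{runs}, each consecutive within one child and having a single current label and a single target label. We keep a list of these runs and treat $\ell=1,\dots,k$ in turn.

While some bad run $R$ has target label $\ell$, some bad run $R^*$ has current label $\ell$, since $\ell$ occurs equally often as a current label and as a target label. We swap the first $\min(|R|,|R^*|)$ items of $R$ with those of $R^*$ in one parallel-for-loop. Each swap fixes at least one bad position and touches only bad positions. The two runs are replaced by at most two bad runs: the swapped part of $R^*$, and the remainder of the longer run. The former does not involve the label $\ell$. Thus the list never grows, and after at most $4k$ iterations no bad run involves $\ell$. Later iterations do not reintroduce it.

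There are at most $4k^2$ iterations at each node, each with $O(k)$ bookkeeping, and a node stores $O(k)$ words. The bounds follow.
\end{proof}

\paragraph{Formal Algorithm Description}
Fix a parameter $h$ with $\log^6n\le h\le n$, and take $b=1$ and $k=2$. The columns of an interval are then its residue classes modulo $g$. Its $j$-th \defn{row} consists of the $j$-th position of each column.

The procedure $\textsc{Shuffle}(I)$ runs Fisher--Yates if $|I|\le h$. Otherwise it takes the least power of two $g$ with $|I|\le gh$, runs Fisher--Yates on each of the $g$ columns in parallel, and calls $\textsc{Split}(I,g)$. The procedure $\textsc{Split}(I,g)$ is as follows.
\begin{enumerate}
\item If $|I|<g\sqrt h$, call $\textsc{Shuffle}(I)$ and return.
\item Apply Lemma \ref{lem:merge} with the following column routine. Column $r$ counts the ones among as many random bits as it has items, obtaining $x_r$. It declares that its first $x_r$ items have label $1$ and the others have label $2$. The recursion also returns $\min_r x_r$ and $\max_r x_r$. Let $I_1$ and $I_2$ be the intervals that end up holding the two labels.
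\item If $I_1$ or $I_2$ has more than $2|I|/3$ positions, \emph{reject}: call $\textsc{Shuffle}(I)$ and return.
\item Let the \defn{window} consist of the rows $j$ of $I$ with $\min_r x_r<j\le\max_r x_r$. In parallel over the columns of $I_1$ and of $I_2$, handle the column's window positions one at a time. Swap each with a position of that column chosen uniformly from among itself, the positions already handled, and the positions outside the window.
\item Call $\textsc{Split}(I_1,g)$ and $\textsc{Split}(I_2,g)$ in parallel.
\end{enumerate}

\paragraph{Algorithm Analysis}
We first prove that the output is exactly uniform.

\begin{lemma}\label{lem:uniform}
$\textsc{Shuffle}(I)$ applies a uniformly random permutation to $I$.
\end{lemma}

\begin{proof}
Let $C(I,g)$ be the operation that shuffles the columns of $I$ uniformly and independently. We prove, by induction on $|I|$, both the lemma and the claim that $C(I,g)$ followed by $\textsc{Split}(I,g)$ is uniform.

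Consider $C(I,g)$ followed by a split that reaches Step 2. In each column, the items labeled $1$ form a uniformly random subset whose size is binomial. So every item receives an independent uniform label. Given $|I_1|$, the items placed in $I_1$ therefore form a uniformly random subset of that size.

Now fix values $x_r$ that are not rejected. The positions before the window have label $1$, and those after it have label $2$. These positions are never bad, so Step 2 is a fixed permutation of the window.

Let $H$ be the operation that uniformly shuffles the positions outside the window, separately in each column of $I_1$ and of $I_2$. Since $H$ preserves the columns of $I$, inserting it immediately after $C(I,g)$ does not change the distribution. It commutes with Step 2, because they act on disjoint positions. We may thus assume that $H$ is applied just before Step 4.

Step 4 continues a Fisher--Yates shuffle in each column. Hence $H$ followed by Step 4 amounts to independent applications of $C(I_1,g)$ and $C(I_2,g)$. By induction, Step 5 completes independent uniform shuffles of $I_1$ and $I_2$. Conditioned on no rejection in Step 3, the result is therefore uniform.

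For $|I|>h$, the split called by $\textsc{Shuffle}(I)$ reaches Step 2, since $|I|>gh/2\ge g\sqrt h$. So $\textsc{Shuffle}(I)$ consists of some rejected attempts followed by an accepted one, and is uniform. For $|I|\le h$ it is Fisher--Yates. The second claim follows, since a split that does not reach Step 4 ends by calling $\textsc{Shuffle}(I)$.
\end{proof}

\begin{lemma}\label{lem:cost}
On $n$ items, $\textsc{Shuffle}$ has expected work $O(n\log n/\log h)$ and expected span $O(h\log n)$, and its stacks have $O(\log n)$ words.
\end{lemma}

\begin{proof}
Consider a split of $m$ items that reaches Step 2, and let $\lambda=m/g\ge\sqrt h\ge\log^3n$. Drawing the $x_r$'s a word at a time takes work $O(g+m/\log n)$. At a node $U$ of the merge we have $\E|P_{U'}(\ell)-P_{U''}(\ell)|\le\sqrt{|U|}+1$, because the children differ in size by at most one and the $x_r$'s are independent binomials. The expected work of the merge is thus
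\[
\sum_{d\le\log g}2^d\cdot O\big(\sqrt{m/2^d}\big)=O(\sqrt{mg})=O(m/\sqrt\lambda).
\]
By Hoeffding's inequality and a union bound over the columns, $\E[\max_r x_r-\min_r x_r]=O(\sqrt{\lambda\log n})$. Step 4 therefore has expected work $O(g\sqrt{\lambda\log n})$. Each of these bounds is $O(m/\log n)$.

A split is rejected with probability at most $2e^{-m/18}=n^{-\omega(1)}$. There are at most $n$ accepted splits, and a rejection wastes $O(n\log n)$ work. Rejections thus add $o(1)$ to the expected work and span.

Each position lies in $O(\log n)$ accepted splits, so these have total expected work $O(n)$. A call to $\textsc{Shuffle}$ spends $O(1)$ work per position before it splits. When such a call is made in Step 1, the interval has shrunk by a factor of at least $\sqrt h/2$ since the previous call. Each position therefore lies in $O(\log n/\log h)$ of these calls, which gives the work bound.

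The recursion has $O(\log n)$ levels, each of span $O(h+\log n)=O(h)$. The calls in Steps 1 and 3 are tail calls. A stack thus holds $O(1)$ words per level, together with $O(\log n)$ words for one merge.
\end{proof}

Parallel threads in the algorithm touch disjoint positions and have private copies of their parameters. Setting $h=\lceil D/\log n\rceil$, we obtain:

\begin{theorem}\label{thm:shuffleub}
For every $D$ with $\log^7n\le D\le n$, there is an exactly uniform EREW shuffle with expected span $O(D)$ and expected work $O(n\log n/\log D)$. It accesses items only through swaps, and its only auxiliary memory is a stack of $O(\log n)$ words.
\end{theorem}

\section{A Cache-Efficient Multiway Partition Algorithm}\label{sec:partition}

We now partition by arbitrary labels. Following \cite{KW20}, we use random offsets to make the columns resemble one another. We then repair the array from the profiles alone, using Lemma \ref{lem:merge}. Each label is evaluated only once, which is what makes the algorithm safe.

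\begin{proposition}\label{prop:partition}
Let $k\ge2$, let $s=(kb\lceil\log n\rceil)^3$, and let $sb\le m\le n$. Suppose that labels in $\{1,\dots,k\}$ are given by a function with an $O(k)$-word description, and count each evaluation as one step. Then an interval of $m$ items can be sorted by label with expected work $O(m)$, span $O(sb)$, and stacks of $O(sb)$ words. With a cache of $\Theta(s)$ lines, the expected number of cache misses is $O(m/b)$. Each item's label is evaluated exactly once, and the algorithm is EREW whatever labels are returned.
\end{proposition}

\begin{proof}
Let $g$ be the least power of two with $gsb\ge m$, so that $gsb<2m$. Cut the interval into at most $s$ \emph{chunks} of $gb$ positions, of which only the last may be short. Rotate each full chunk cyclically by an independent, uniformly random number of lines in $\{0,\dots,g-1\}$. A rotation consists of three reversals, each of which is a parallel-for-loop of disjoint swaps.

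Now apply Lemma \ref{lem:merge}, copying the description of the label function down the tree. A column has at most $s$ lines. The column routine stores their labels in local memory, runs a counting sort there, and applies the resulting permutation by swaps. All later decisions depend only on the profiles, which are valid for the labels that were returned.

We bound the number of swaps made by the merge. Fix a node $U$ of depth $d<\log g$ and a label $\ell$, and let $a=gb/2^{d+1}\ge b$. The difference $P_{U'}(\ell)-P_{U''}(\ell)$ is a sum of one term for each chunk, and every term has absolute value at most $a$. The terms of the full chunks are independent. They have mean zero, since each line is as likely to be rotated into $U'$ as into $U''$. Bounding the variance gives
\[
\E|P_{U'}(\ell)-P_{U''}(\ell)|\le a(\sqrt s+1).
\]
So $U$ makes at most $3ka\sqrt s$ swaps in expectation, and the $2^d$ nodes of depth $d$ together make at most $3km/\sqrt s$. Summing over at most $\log n$ depths gives at most $3m/b$ swaps. The bookkeeping is $O(gk^3)=O(m/b)$. The merge is thus within the claimed bounds even if every one of its steps misses the cache.

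The rotations and the column routines take work $O(m)$. They incur $O(m/b)$ cache misses, since a column and its local memory fit in cache. The span is $O(sb+k^3\log n)=O(sb)$, and the stack bound follows in the same way.
\end{proof}

\paragraph{Integer Sorting and Sample Sort}
With $k=\polylog n$, one partition does the job of $\Theta(\log\log n)$ levels of binary partitioning.

\begin{theorem}\label{thm:sortub}
Let $b\le\polylog n$. There are in-place EREW algorithms, $f$-safe for every $f$ and with polylogarithmic expected span, that sort
\begin{enumerate}
\item[(a)] $n$ items with integer keys in $[0,n^{O(1)}]$, in expected work $O(n\log n/\log\log n)$;
\item[(b)] $n$ items by comparisons, in expected work $O(n\log n)$.
\end{enumerate}
In expectation, each makes $O(n\log n/\log\log n)$ swaps and incurs $O\big(\frac nb\cdot\frac{\log n}{\log\log n}\big)$ cache misses with a cache of $\polylog n$ lines.
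\end{theorem}

\begin{proof}
Let $\kappa$ be the least power of two that is at least $\log^3n$. Both algorithms apply Proposition \ref{prop:partition} with $k=2\kappa+1$ and recurse on the buckets in parallel. They finish intervals shorter than $sb$ by heapsort, which takes $O(\log\log n)$ work per item and runs in cache.

For (a), the label is the next $\log\kappa$ bits of the key, starting from the most significant. There are $O(\log n/\log\log n)$ levels, each with expected work $O(n)$.

For (b), on an interval of $m$ items we sample $\kappa$ items with replacement, and copy and sort their keys to serve as pivots. A label identifies either a pivot value or a gap between pivot values, and is computed by binary search in $O(\log\kappa)$ steps. We recurse only on the gaps. If some gap has more than $2m/\sqrt\kappa$ items, we first repeat the partition with a new sample.

To bound the probability of repeating, cut the sorted order into blocks of $\lfloor m/\sqrt\kappa\rfloor$ items. An oversized gap contains a full block that the sample missed, which happens with probability at most $2\sqrt\kappa\,e^{-\sqrt\kappa/2}=n^{-\omega(1)}$. Repetitions are therefore negligible. There are $O(\log n/\log\kappa)$ levels, each with expected work $O(n\log\kappa)$.

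In both algorithms a level makes $O(n)$ swaps and incurs $O(n/b)$ cache misses in expectation. Whatever the lookups return, each partition is EREW and the recursive calls receive disjoint intervals, so the algorithms are safe.
\end{proof}

Theorem \ref{thm:sortlb} shows that the work in (a) and the number of swaps in (b) are optimal among safe in-place algorithms with polylogarithmic span and work $n\polylog n$. The cache misses in (b) are optimal as well, since comparison sorting with a cache of $\mu$ lines requires $\Omega(\frac nb\log_\mu\frac nb)$ of them \cite{AV88}.

\paragraph{Shuffling with Test-and-Set}
A \defn{test-and-set} atomically sets a flag and reports whether it was previously clear. We assume that the scheduler does not see which flags the threads choose, although it may see which attempts succeed.

\begin{theorem}\label{thm:tas}
With $n$ test-and-set flags, no heap, and polylogarithmic stacks, an array of $n$ indivisible items can be shuffled uniformly in expected work $O(n)$ and polylogarithmic expected span.
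\end{theorem}

\begin{proof}
Take $k=2$ and $b=1$, and maintain a prefix of $m$ positions that remains to be shuffled. If $m<s$, finish by Fisher--Yates. Otherwise, apply Proposition \ref{prop:partition}, giving each item label $2$ independently with probability $1/4$. The labels need not be stored, since each is evaluated once. Repeat until the right part $R$ has between $m/8$ and $m/3$ items, and let $L$ be the left part.

Clear the flags of $L$. In parallel, each position of $R$ applies test-and-set to uniformly random positions of $L$ until it succeeds, and then swaps with the position it has won. Continue with $L$ as the prefix.

Given its size, $L$ initially holds a uniformly random subset of the $m$ items. Renaming the positions of $L$ does not change which attempts succeed, so all sequences of distinct won positions are equally likely. Hence $R$ receives a uniformly random sequence of distinct items from the prefix, and uniformity follows by induction.

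Since $|R|\le|L|/2$, each attempt succeeds with probability at least $1/2$. A round thus has expected work $O(m)$ and polylogarithmic expected span. It shrinks the prefix to at most $7m/8$ positions, which gives the bounds.
\end{proof}

By Theorem \ref{thm:shufflelb}, a race-free algorithm with the same memory and polylogarithmic span needs work $\Omega(n\log n/\log\log n)$.

\section{Conclusion and Open Questions}\label{sec:open}

An array can be partitioned in place, without races, in linear work and polylogarithmic span. We have shown that this extends to polylogarithmically many buckets, but that it does not extend to shuffling or to safe integer sorting of indivisible items. For those problems the optimal work is $\Theta(n\log n/\log\log n)$.

Our lower bounds have two limitations. First, they do not apply to algorithms that have linear auxiliary memory, or that obtain workspace by rewriting items as in \cite{HM25}. In particular, they do not settle whether integers from a polynomial range can be sorted in linear work and polylogarithmic span with unrestricted memory. Second, the bound for sorting assumes safety. Does it hold for every in-place EREW algorithm? The difficulty is that parallel threads may be correlated through keys that were read earlier, so Lemma \ref{lem:trespass} no longer applies.

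On the algorithmic side, it would be interesting to determine the work of shuffling when the span is below $\log^7n$, and to make the sample sort cache-oblivious. We have not implemented the algorithms, and their parameters were chosen to keep the proofs simple.

\begin{thebibliography}{99}

\bibitem{APZWJ24} J. Abdi, G. Posluns, G. Zhang, B. Wang, and M. C. Jeffrey. When is parallelism fearless and zero-cost with Rust? In \emph{SPAA}, 2024.

\bibitem{AV88} A. Aggarwal and J. S. Vitter. The input/output complexity of sorting and related problems. \emph{Communications of the ACM}, 31(9), 1988.

\bibitem{AGMRS25} Y. Alekseev, M. G\"o\"os, K. Myasnikov, A. Riazanov, and D. Sokolov. Sampling permutations with cell probes is hard. arXiv:2512.02724, 2025.

\bibitem{AWFS17} M. Axtmann, S. Witt, D. Ferizovic, and P. Sanders. In-place parallel super scalar samplesort (IPS$^4$o). In \emph{ESA}, 2017.

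\bibitem{Dur64} R. Durstenfeld. Algorithm 235: Random permutation. \emph{Communications of the ACM}, 7(7), 1964.

\bibitem{FG05} G. Franceschini and V. Geffert. An in-place sorting with $O(n\log n)$ comparisons and $O(n)$ moves. \emph{Journal of the ACM}, 52(4), 2005.

\bibitem{FMP07} G. Franceschini, S. Muthukrishnan, and M. P\u{a}tra\c{s}cu. Radix sorting with no extra space. In \emph{ESA}, 2007.

\bibitem{FP92} R. S. Francis and L. J. H. Pannan. A parallel partition for enhanced parallel quicksort. \emph{Parallel Computing}, 18(5), 1992.

\bibitem{GJS21} M. T. Goodrich, R. Jacob, and N. Sitchinava. Atomic power in forks: A super-logarithmic lower bound for implementing butterfly networks in the nonatomic binary fork-join model. In \emph{SODA}, 2021.

\bibitem{GS26} M. T. Goodrich and V. Sridhar. Raiders of the lost log: Synchronous parallel in-place models and algorithms. arXiv:2606.15969, 2026.

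\bibitem{GOS21} Y. Gu, O. Obeya, and J. Shun. Parallel in-place algorithms: Theory and practice. In \emph{APOCS}, 2021.

\bibitem{Hua26} H. Huang. Shared randomness and parallel rounds in permutation sampling. arXiv:2611.01028, 2026.

\bibitem{HM25} C. Hutton and A. Melrod. Encoding schemes for parallel in-place algorithms. arXiv:2503.06999, 2025.

\bibitem{KW20} W. Kuszmaul and A. Westover. In-place parallel-partition algorithms using exclusive-read-and-write memory. arXiv:2004.12532, 2020.

\bibitem{Pen23} M. Penschuck. Engineering shared-memory parallel shuffling to generate random permutations in-place. arXiv:2302.03317, 2023.

\bibitem{Rao61} C. R. Rao. Generation of random permutations of given number of elements using random sampling numbers. \emph{Sankhy\=a A}, 23, 1961.

\bibitem{San62} M. Sandelius. A simple randomization procedure. \emph{Journal of the Royal Statistical Society B}, 24, 1962.

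\bibitem{SGBFG15} J. Shun, Y. Gu, G. E. Blelloch, J. T. Fineman, and P. B. Gibbons. Sequential random permutation, list contraction and tree contraction are highly parallel. In \emph{SODA}, 2015.

\bibitem{Vio20} E. Viola. Sampling lower bounds: Boolean average-case and permutations. \emph{SIAM Journal on Computing}, 49(1), 2020.

\end{thebibliography}

\end{document}
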